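\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,mathtools,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\FF}{\mathcal F}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathsf H}
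\newcommand{\Xb}{\overline X}
\newcommand{\IBM}{I_{\mathrm{BM}}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Zero-cycles on torsors under abelian varieties and the period-index problem over number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a torsor of period $P$ under a principally polarised abelian variety of dimension $g$ over a number field. Its index is known to divide a constant times $P^{g+1}$, and this exponent is optimal for $g=1$. We prove that, for $g\geq 2$, there is never a Brauer--Manin obstruction to the existence of a zero-cycle of degree a constant times $P^g$. For $P$ prime to $6$, we also construct torsors of every index $I$ with $P\mid I\mid P^g$. The local-global conjecture for zero-cycles therefore implies that the optimal exponent is $\max\{2,g\}$, and gives the complete list of pairs $(P,I)$ away from small primes. This last step remains conditional.
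\end{abstract}

\tableofcontents

\section{Introduction}

The period-index problem for abelian varieties goes back to S.~Lang and J.~Tate \cite{LT}. Let $X$ be a torsor under an abelian variety $A$ of dimension $g$ over a field $K$. Its period $P$ is the order of its class in $H^1(K,A)$, and its index $I$ is the least positive degree of a zero-cycle on $X$. They showed that $P\mid I\mid P^{2g}$. The problem is to find which pairs $(P,I)$ occur over a given kind of field.

For elliptic curves the answer is known. S.~Lichtenbaum proved in \cite{Li} that $I=P$ over $p$-adic fields. Over number fields, J.~W.~S.~Cassels found in \cite{Ca} a curve of period $2$ and index $4$. Later, P.~Clark and S.~Sharif \cite{CS,Sh} showed that every pair with $P\mid I\mid P^2$ occurs, for every elliptic curve.

In higher dimension, the index can be as large as $P^g$ already over $p$-adic fields (see \cite{Ge}). The best upper bounds come from Clark's extension \cite{Cl1,Cl2} of the obstruction map of C.~O'Neil \cite{ON}. If $A$ is principally polarised then, up to a constant depending on $g$, the index divides $P^g$ over a $p$-adic field and $P^{g+1}$ over a number field. The additional factor $P$ is the cost of splitting a Brauer class, and for $g=1$ it cannot be avoided. As far as we know, it has remained open whether it is needed for any $g\geq 2$.

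We show that, for $g\geq 2$, no reciprocity law coming from the Brauer group can force this factor. To state the result, let $\IBM(X)$ be the least positive degree in which $X$ has local zero-cycles with no Brauer--Manin obstruction (see Definition \ref{def:IBM}). It divides $I$. The local-global conjecture for zero-cycles of J.-L.~Colliot-Th\'el\`ene, J.-J.~Sansuc, K.~Kato and S.~Saito, recalled as Conjecture \ref{conj:E}, implies that $\IBM(X)=I$.

\begin{theorem}(See Corollary \ref{cor:main})
Let $X$ be a torsor of period $P$ under a principally polarised abelian variety of dimension $g\geq 2$ over a number field. Then
\[\IBM(X)\mid c(g)P^g,\qquad\text{where } c(g)=2^g\,g!\cdot\#\GL_{2g}(\Z/12).\]
If $P$ is prime to $(2g+1)!$, then $\IBM(X)\mid P^g$.
\label{th:main_intro}
\end{theorem}

No assumption is made on the reduction, the endomorphisms or the Galois representations of the abelian variety. The exponent cannot be lowered.

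\begin{theorem}(See Theorem \ref{th:constr})
Let $g\geq 2$ and let $P>1$ be prime to $6$. For every $I$ with $P\mid I\mid P^g$, there is a torsor $X$ of period $P$ under a principally polarised abelian variety of dimension $g$ over a number field such that $I(X)=\IBM(X)=I$. For $I=P^g$, the field can be taken to be $\Q$.
\label{th:constr_intro}
\end{theorem}

Both theorems are unconditional. Together, they reduce the period-index problem to the local-global conjecture, with an answer different from the one suggested by elliptic curves.

\begin{corollary}
Assume Conjecture \ref{conj:E} for torsors under abelian varieties. For principally polarised abelian varieties of dimension $g\geq 2$ over number fields, the following hold.
\begin{itemize}
\item The least exponent $e$ for which $I/P^e$ is bounded is $e=g$.
\item If $P$ is prime to $(2g+1)!$, the pair $(P,I)$ occurs if and only if $P\mid I\mid P^g$.
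\end{itemize}
\label{cor:intro}
\end{corollary}

\begin{remark}
This falls short of an unconditional solution. We do not construct a global zero-cycle of degree $P^g$, and we do not know how to remove the conjecture from Corollary \ref{cor:intro}. What is proved without it is that any torsor violating the upper bounds in the corollary would be a counterexample to Conjecture \ref{conj:E}.
\end{remark}

A simpler argument shows that the dependence on $g$ comes entirely from the local fields.

\begin{theorem}(See Theorem \ref{th:free})
Let $X$ be a torsor of odd period $P$ under any abelian variety over a number field. Let $J$ be the least common multiple of $P$ and the local indices of $X$. Then $\IBM(X)\mid P^2J$.
\label{th:free_intro}
\end{theorem}

We now describe the proof of Theorem \ref{th:main_intro}. As in \cite{ON} and \cite{Cl1}, the torsor carries a Galois invariant divisor class $L$, which need not contain a rational divisor. When $g\geq 2$, we correct the $g^{\text{th}}$ power of an \'etale lift of $L$ by an explicit term. We then show that the resulting cohomology class comes from a zero-cycle over every completion, including those where $L$ is not rational. This local statement is the main point, and it is proved by descending a tower of extensions of degree $p$ from a splitting field of $X$. The use of global \'etale classes to control the Brauer--Manin obstruction follows \cite{Sa1} and \cite{CT}.

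The article has three further sections. In \textsection\ref{sec:pre} we collect the facts we need about torsors, their cohomology and the Brauer--Manin obstruction. The upper bounds are the subject of \textsection\ref{sec:cycles}: Theorem \ref{th:main_intro} is proved in \textsection\ref{sec:global} and Theorem \ref{th:free_intro} in \textsection\ref{sec:mult}. In \textsection\ref{sec:constr} we prove Theorem \ref{th:constr_intro}, by relaxing a Selmer structure at two primes, and give some examples.

\section{Torsors and their cohomology}
\label{sec:pre}

The material in this section is standard. All fields have characteristic $0$, and local fields are non-archimedean. Picard groups are written additively.

\subsection{Period and index}

Let $X$ be a torsor under an abelian variety $A$ of dimension $g$ over a field $F$, and let $\Xb$ be its base change to $\overline F$. We write $P(X)$ and $I(X)$ for its period and index. If $P(X)\mid Q$, there is a \emph{$Q$-covering}, that is, an $F$-morphism $\pi:X\to A$ such that $\pi(x+a)=\pi(x)+Qa$.

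\begin{remark}
Write $[X]=\sum_p[X_p]$ for the primary decomposition in $H^1(F,A)$. Period and index have the same prime factors, so $[X]-[X_p]$ is killed by an extension of degree prime to $p$. Such an extension does not change the $p$-parts of the period and the index. In particular, $I(X)=\prod_pI(X_p)$.
\label{rem:primary}
\end{remark}

There is an exact sequence
\[0\longrightarrow\Pic(X)\longrightarrow\Pic(\Xb)^{G_F}\xrightarrow{\ \ob\ }\Br(F).\]
The Galois module $\Pic^0(\Xb)$ is canonically $A^\vee(\overline F)$, and the N\'eron--Severi groups of $\Xb$ and $\overline A$ are canonically the same. We put $\Pic^0(X)=\Pic(X)\cap A^\vee(F)$. On $A^\vee(F)$, the map $\ob$ is, up to sign, the Tate pairing with $[X]$ (see \cite{CK}). Tate's duality theorem thus gives the following.

\begin{proposition}(\cite[Corollary I.3.4]{Mi})
If $F$ is a local field, then $\ob(A^\vee(F))=\Br(F)[P(X)]$, and the Tate pairing with $[X]$ induces an isomorphism
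\[A^\vee(F)/\Pic^0(X)\cong\tfrac{1}{P(X)}\Z/\Z.\]
For a finite extension $F'/F$, the norm $A^\vee(F')\to A^\vee(F)$ preserves the value of this pairing in $\Q/\Z$.
\label{prop:tate}
\end{proposition}

Fix a symmetric ample class $\Theta\in\Pic(A)$. We say that an element of $\Pic(\Xb)$ has \emph{type} $Q$ if it is algebraically equivalent to $Q\Theta$. The next lemma is the basic construction of \cite{ON} and \cite{Cl1}.

\begin{lemma}
Let $\pi:X\to A$ be a $Q$-covering. There is an $L\in\Pic(\Xb)^{G_F}$ of type $Q$ such that $QL=\pi^*\Theta$. If $F$ is a local field, then $\Pic(X)$ contains an element of type $P(X)$.
\label{lem:L}
\end{lemma}

\begin{proof}
Identify $\Xb$ with $\overline A$ by choosing a point of $\pi^{-1}(0)$. Then $\pi$ becomes multiplication by $Q$, and the two Galois actions differ by translations by points of $A[Q]$. By the theorem of the square, these translations fix $L:=Q\Theta$. Since $\Theta$ is symmetric, $\pi^*\Theta=Q^2\Theta=QL$.

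For the second claim, take $Q=P(X)$. Then $\ob(L)$ is killed by $P(X)$, so Proposition \ref{prop:tate} gives an $a\in A^\vee(F)$ with $\ob(L+a)=0$.
\end{proof}

Over a number field, $\ob(L)$ is split by an extension of degree dividing $P=P(X)$. This gives the bound $I(X)\mid(\Theta^g)P^{g+1}$ mentioned in the introduction.

\subsection{\'Etale cohomology}
\label{sec:etale}

Fix a prime $p$. Let $F$ be a local field or a number field, the latter being totally imaginary if $p=2$. Then $G_F$ has $p$-cohomological dimension $2$. We use continuous \'etale cohomology, for which we refer to \cite{Ja}.

Put $\HH^b=H^b(\Xb,\Z_p)$. These groups are torsion free, $\HH^{2g}(g)=\Z_p$, and $\HH^1(1)$ is the Tate module $T$ of $A^\vee$. The Hochschild--Serre spectral sequence
\[H^a(F,\HH^b(j))\Longrightarrow H^{a+b}(X,\Z_p(j))\]
vanishes for $a\geq 3$. It defines a multiplicative filtration $\Fil^\bullet$ with $\Fil^3=0$, and edge maps
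\[\iota:\ H^2(F,\HH^b(j))\twoheadrightarrow\Fil^2H^{b+2}(X,\Z_p(j)).\]
We omit $\iota$ when $b=0$. We write $\overline y$ for the restriction of a class $y$ to $\Xb$, and $[x]\in H^1(F,T)$ for the image of $x\in\Fil^1H^2(X,\Z_p(1))$. The \emph{degree} of $z\in H^{2g}(X,\Z_p(g))$ is $\overline z\in\Z_p$. Let $\theta\in\HH^2(1)$ be the class of $\Theta$.

We will use the following facts. All the maps involved are compatible with restriction and corestriction.

\begin{itemize}
\item (C1) If $y$ has even cohomological degree, then $y\cup\iota(u)=\iota(\overline y\cup u)$. If $x,x'\in\Fil^1H^2(X,\Z_p(1))$, then $x\cup x'=\pm\iota([x]\cup[x'])$.

\item (C2) Let $n$ be a power of $p$ and let $N\in\Pic(X)$ be divisible by $n$ in $\Pic(\Xb)$. The class of $N$ in $H^2(X,\mu_n)$ lies in $\Fil^1$. Its image in $H^1(F,A^\vee[n])$ is, up to a universal sign, the torsor of $n^{\text{th}}$ roots of $N$ in $\Pic(\Xb)$. We choose the sign of the Kummer map $\delta:A^\vee(F)\to H^1(F,T)$ so that $[c_1(N)]=\delta(N)$ for $N\in\Pic^0(X)$.

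\item (C3) If $F=k$ is local, the groups $H^i(X,\Z_p(j))$ are finitely generated over $\Z_p$. The cup product, with values in $H^{2g+2}(X,\Q_p/\Z_p(g+1))=H^2(k,\Q_p/\Z_p(1))$, gives a perfect pairing
\[\langle\ ,\ \rangle_k:\ H^{2g}(X,\Z_p(g))\times H^2(X,\Q_p/\Z_p(1))\to\Q_p/\Z_p.\]
On the class of a zero-cycle, it is the evaluation of the associated element of $\Br(X)$ (see \cite{Sa2}).
\end{itemize}

\begin{definition}
For a local field $k$ over which $X$ is defined, $\CC_k\subset H^{2g}(X_k,\Z_p(g))$ is the $\Z_p$-span of the classes of zero-cycles, and $\CC_k^\perp$ is its orthogonal complement.
\end{definition}

By (C3), a class lies in $\CC_k$ if and only if it is orthogonal to $\CC_k^\perp$. For a finite extension $k'/k$, corestriction maps $\CC_{k'}$ into $\CC_k$, so restriction maps $\CC_k^\perp$ into $\CC_{k'}^\perp$. Any product of $g$ Chern classes of line bundles on $X_k$ lies in $\CC_k$.

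\subsection{The Brauer--Manin index}

Let $K$ be a number field and write $X_v$ for the base change of $X$ to $K_v$. Summing local invariants gives the Brauer--Manin pairing between $\prod_v\CH_0(X_v)$ and $\Br(X)$.

\begin{definition}
An element $d\in\Z_p$ is \emph{unobstructed} if there is a family of elements $z_v\in\CH_0(X_v)\otimes\Z_p$, indexed by all places and all of degree $d$, which is orthogonal to $\Br(X)[p^\infty]$. The unobstructed elements form an ideal $p^{e_p}\Z_p$ containing $I(X)$. The \emph{Brauer--Manin index} of $X$ is $\IBM(X)=\prod_pp^{e_p}$.
\label{def:IBM}
\end{definition}

Thus $I(X_v)\mid\IBM(X)\mid I(X)$ for every $v$. For a finite extension $K'/K$, pushing local cycles forward shows that
\begin{equation}
\IBM(X)\mid[K':K]\cdot\IBM(X_{K'}).
\label{eq:push}
\end{equation}

For an abelian group $M$, put $M^\wedge=\varprojlim_nM/nM$. Let $\CH_{0,\mathbb A}(X)$ be the product of the groups $\CH_0(X_v)$, taken modulo norms from $\mathbb C$ when $v$ is archimedean. The following conjecture originates in \cite{CTS} and \cite{KS}. It is expected to hold for all smooth projective varieties, and we state it in the form given in \cite{Wi}.

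\begin{conjecture}
The complex
\[\CH_0(X)^\wedge\longrightarrow\CH_{0,\mathbb A}(X)^\wedge\longrightarrow\Hom(\Br(X),\Q/\Z)\]
is exact.
\label{conj:E}
\end{conjecture}

A family as in Definition \ref{def:IBM} gives an element of the pro-$p$ part of the middle group. If it comes from $\CH_0(X)^\wedge$, comparing degrees at one finite place gives $d\in I(X)\Z_p$. Hence the conjecture implies that $\IBM(X)=I(X)$.

\begin{proposition}
Assume that $p$ is odd or $K$ is totally imaginary. Let $z\in H^{2g}(X,\Z_p(g))$ be a class whose localisation lies in $\CC_{K_v}$ for every finite place $v$. Then the degree of $z$ is unobstructed.
\label{prop:criterion}
\end{proposition}

\begin{proof}
For finite $v$, choose $z_v\in\CH_0(X_v)\otimes\Z_p$ representing the localisation of $z$. For archimedean $v$, choose any $z_v$ of the same degree. This is possible because $[\mathbb C:K_v]$ is prime to $p$, and for the same reason $\Br(K_v)[p^\infty]=0$.

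Every element of $\Br(X)[p^\infty]$ lifts to some $\beta\in H^2(X,\mu_n)$, with $n$ a power of $p$. Then $z\cup\beta$ belongs to $H^{2g+2}(X,\Z/n(g+1))=\Br(K)[n]$. By (C3), its local invariants are the evaluations of $\beta$ on the $z_v$. Their sum is zero by global reciprocity.
\end{proof}

\section{Zero-cycles on torsors}
\label{sec:cycles}

\subsection{Main results}

Let $K$ be a number field, let $p$ be a prime and let $X$ be a torsor of period $P$ under an abelian variety $A/K$ of dimension $g$. Fix a symmetric ample class $\Theta\in\Pic(A)$. Consider the following hypotheses.
\begin{itemize}
\item (H1) $g\geq 2$ and $P$ is a power of $p$.
\item (H2) Either $p$ is odd or $K$ is totally imaginary.
\item (H3) For every finite place $v$, the variety $A$ acquires split semistable reduction over an extension of $K_v$ of degree prime to $p$.
\end{itemize}
The property in (H3) passes to $A^\vee$. It also passes to every finite extension $k$ of $K_v$: if $k'/K_v$ has degree prime to $p$, then some factor of $k'\otimes_{K_v}k$ has degree prime to $p$ over $k$.

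\begin{theorem}
Under (H1)--(H3), the degree $(\Theta^g)P^g\in\Z_p$ is unobstructed.
\label{th:main}
\end{theorem}

The proof occupies \textsection\ref{sec:symbols}--\textsection\ref{sec:global}. We first explain how it gives the general statement.

\begin{corollary}
Let $A/K$ be principally polarised of dimension $g\geq 2$ and let $X$ be any torsor under $A$, of period $P$. Then $\IBM(X)\mid c(g)P^g$. If $P$ is prime to $(2g+1)!$, then $\IBM(X)\mid P^g$.
\label{cor:main}
\end{corollary}

\begin{proof}
Let $\Theta$ be the pullback of the Poincar\'e bundle along the graph of the polarisation. It is symmetric and ample, and $(\Theta^g)=2^gg!$. Since $\IBM(X)\mid P^{2g}$, it suffices to bound $\ord_p\IBM(X)$ for each $p\mid P$. By Remark \ref{rem:primary} and \eqref{eq:push}, we may assume (H1).

Let $k$ be a local field and let $m\geq 3$ be prime to its residue characteristic. If $A[m]\subset A(k)$, then $A$ has semistable reduction by Raynaud's criterion \cite[IX, Proposition 4.7]{SGA}. The Weil pairing gives $\mu_m\subset k$, so Galois acts trivially modulo $m$ on the character group of the toric part. By Minkowski's lemma, the reduction is split.

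Taking $m=3$ or $m=4$, we see that (H1)--(H3) hold over $K(A[12])$. Theorem \ref{th:main} and \eqref{eq:push} give the first claim.

Suppose now that $p>2g+1$. Given $v$, choose an odd prime $m$, different from the residue characteristic, which is a primitive root modulo $p$. Then $p\nmid\#\GL_{2g}(\F_m)$, so $K_v(A[m])/K_v$ has degree prime to $p$. Hence (H1)--(H3) hold over $K$. Since $p\nmid 2^gg!$, the second claim follows.
\end{proof}

The second result of this section, proved in \textsection\ref{sec:mult}, does not use a polarisation.

\begin{theorem}
Let $X$ be a torsor of odd period $P$ under an abelian variety over $K$, and let $J$ be the least common multiple of $P$ and the $I(X_v)$. Then $\IBM(X)\mid P^2J$.
\label{th:free}
\end{theorem}

\subsection{Local symbols}
\label{sec:symbols}

We need to control cup products of two Kummer classes. These are the Galois symbols studied by M.~Somekawa in \cite{So}. We begin by recalling some facts on flat cohomology.

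\begin{proposition}(\cite{MRo}, \cite[\textsection III.1]{Mi})
Let $\OO$ be the ring of integers of a local field $k$. Let $\GG$ be a finite flat commutative group scheme over $\OO$, of order $r$ and discriminant $\mathfrak d$, with Cartier dual $\GG^D$.
\begin{enumerate}
\item $\GG(\OO)=\GG(k)$, and $H^1(\OO,\GG)\to H^1(k,\GG)$ is injective.
\item $H^1(\OO,\GG)$ and $H^1(\OO,\GG^D)$ are orthogonal complements under local duality.
\item $\#H^1(\OO,\GG)=\#\GG(k)\cdot[\OO:\mathfrak d]^{1/r}$.
\end{enumerate}
\label{prop:flat}
\end{proposition}

\begin{lemma}
Let $B$ be an abelian variety over a local field $k$ which acquires split semistable reduction over an extension of degree prime to $p$. Let $n$ be a power of $p$ and let $e:B[n]\times B[n]\to\mu_n$ be a Galois equivariant bilinear map. For a finite extension $k'/k$, let
\[e_{k'}:\ B(k')\times B(k')\to H^2(k',\mu_n)\]
be the cup product of Kummer classes with respect to $e$. Suppose that there is a finite extension $M/k$ such that $e_{M'}=0$ for all finite $M'/M$. Then $e_k=0$.
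\label{lem:symbol}
\end{lemma}

\begin{proof}
Restriction to an extension of degree prime to $p$ is injective on $H^2(k,\mu_n)$, so we may assume that the reduction is split semistable. We enlarge $M$ so that it contains $\mu_n$ and the coordinates of $B[n]$.

By Raynaud's uniformisation (see \cite{BL}), there is an extension $\mathcal S$ of an abelian scheme over $\OO_k$ by a split torus $\mathbb G_m^t$ such that $B(\overline k)$ is the quotient of $\mathcal S(\overline k)$ by a lattice with trivial Galois action. Put $\GG=\mathcal S[n]$ and let $G\subset B[n]$ be its generic fibre. It contains $\mu_n^t$.

For every finite $k'/k$, the group $B(k')$ is generated by the images of $\mathcal S(\OO_{k'})$ and $(k'^\times)^t$. Lang's theorem gives $H^1(\OO_{k'},\mathcal S)=0$. Hence the Kummer image of $B(k')$ is the sum of the images of
\begin{equation}
H^1(\OO_{k'},\GG)\qquad\text{and}\qquad H^1(k',\mu_n^t).
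\label{eq:kummer}
\end{equation}

We first show that $e$ vanishes on $\mu_n^t\times G$. Let $u\in\mu_n^t$ and $u'\in G$. Choose characters $\chi,\chi':G_M\to\Z/n$, with $\chi'$ unramified, such that $\chi\cup\chi'$ generates $H^2(M,\Z/n)\cong\Z/n$. The point $u'$ defines a morphism $\Z/n\to\GG$ over $\OO_M$, so $u'\otimes\chi'\in H^1(\OO_M,\GG)$. By \eqref{eq:kummer}, both $u\otimes\chi$ and $u'\otimes\chi'$ give Kummer classes. Since $e_M=0$, the element $e(u,u')$ is trivial. In the same way, $e$ vanishes on $G\times\mu_n^t$.

It remains to show that the cup product vanishes on $H^1(\OO_k,\GG)\times H^1(\OO_k,\GG)$. The restriction of $e$ to $G\times G$ is a map $f:G\to G^D$. By Proposition \ref{prop:flat}(2), it suffices to extend $f$ to a morphism $\GG\to\GG^D$.

Let $\GG'$ be the schematic closure of the graph of $f$ in $\GG\times\GG^D$, and let $\mathcal Q$ be the quotient. The first projection $\GG'\to\GG$ is an isomorphism on generic fibres. Let $c\in H^1(\OO_M,\GG)$. Since $e_M=0$, Proposition \ref{prop:flat}(2) shows that $(c,f_*c)\in H^1(\OO_M,\GG\times\GG^D)$. Its image in $H^1(\OO_M,\mathcal Q)$ is generically trivial, hence trivial. So $(c,f_*c)$ comes from some $c'\in H^1(\OO_M,\GG')$. The difference $c-c'\in H^1(M,G)$ is the coboundary of an element of $\mathcal Q(M)=\mathcal Q(\OO_M)$. Therefore $c\in H^1(\OO_M,\GG')$, and
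\[H^1(\OO_M,\GG')=H^1(\OO_M,\GG).\]
By Proposition \ref{prop:flat}(3), the schemes $\GG'$ and $\GG$ have the same discriminant over $\OO_M$, and hence over $\OO_k$. Their coordinate rings are orders in the same algebra, one contained in the other, so they are equal. Thus $\GG'\to\GG$ is an isomorphism, and the second projection extends $f$.
\end{proof}

\subsection{Local cycle classes}
\label{sec:local}

Assume (H1) and (H3). In this subsection, $k$ is a finite extension of a non-archimedean completion of $K$, and $P_k=P(X_k)$. The torsion subgroup of $A^\vee(k)$ is finite, so $T^{G_k}=0$. The spectral sequence then gives an exact sequence
\[0\longrightarrow H^2(k,\Z_p(1))\longrightarrow\Fil^1H^2(X_k,\Z_p(1))\longrightarrow H^1(k,T)\longrightarrow0,\]
in which the first group is isomorphic to $\Z_p$.

\begin{definition}
Let $V_k$ be the group of classes $x\in\Fil^1H^2(X_k,\Z_p(1))$ such that $[x]\in\delta(A^\vee(k))$. Let $V_k^0\subset V_k$ be the image of $\Pic^0(X_k)$ under $c_1$.
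\end{definition}

\begin{lemma}
We have $V_k^0\cap H^2(k,\Z_p(1))=0$, and the quotient
\[W_k:=V_k/\bigl(V_k^0\oplus H^2(k,\Z_p(1))\bigr)\]
is cyclic of order $P_k$. If $k'/k$ is finite and $P_{k'}=P_k$, then $\cor:W_{k'}\to W_k$ is an isomorphism.
\label{lem:W}
\end{lemma}

\begin{proof}
The kernel of $\delta$ is the prime-to-$p$ part of the profinite group $A^\vee(k)$. It is $p$-divisible, and it is contained in $\Pic^0(X_k)$ because $P_k$ is a power of $p$. Since $H^2(X_k,\Z_p(1))$ is finitely generated, $c_1$ vanishes on $\ker\delta$. By (C2), this proves the first claim and identifies $W_k$ with $A^\vee(k)/\Pic^0(X_k)$. The rest is Proposition \ref{prop:tate}.
\end{proof}

Consequently, there is a unique homomorphism
\[\gamma_k:\ V_k\to H^2(k,\Z_p(1))\otimes\Q\]
which kills $V_k^0$ and is the inclusion on $H^2(k,\Z_p(1))$. It commutes with restriction and corestriction, and $P_k\gamma_k$ takes values in $H^2(k,\Z_p(1))$.

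\begin{definition}
A class $D\in\Pic(X_k)$ is \emph{admissible} if it has type $Q$ for some multiple $Q$ of $P_k$. For such a class and $x\in V_k$, define
\[\mu_D(x):=c_1(D)\cup x-\iota\bigl((Q\gamma_k(x))\cup\theta\bigr)\in H^4(X_k,\Z_p(2)).\]
\end{definition}

This expression is additive in $D$ and in $x$.

\begin{proposition}
Let $w$ be a product of $g-2$ Chern classes of line bundles on $X_k$, and let $x,x'\in V_k$.
\begin{enumerate}
\item $w\cup x\cup x'\in\CC_k$.
\item $w\cup\mu_D(x)\in\CC_k$ for every admissible $D\in\Pic(X_k)$.
\end{enumerate}
\label{prop:local}
\end{proposition}

\begin{proof}
Fix $\beta\in\CC_k^\perp$. We must show that both classes are orthogonal to $\beta$. We keep the names $w$ and $\beta$ for their restrictions to finite extensions of $k$. Choose a finite Galois extension $M/k$ such that $X(M)\neq\emptyset$.

For the first part, consider the Galois equivariant map
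\[e:\ T\times T\to\HH^{2g}(g+1)\otimes\Q_p/\Z_p=\Q_p/\Z_p(1),\qquad(t,t')\mapsto\overline w\cup t\cup t'\cup\overline\beta.\]
If $n$ is a power of $p$ killing $\beta$, then $e$ factors through a map $A^\vee[n]\times A^\vee[n]\to\mu_n$. Let $k'/k$ be finite and let $y,y'\in V_{k'}$, with $[y]=\delta(a)$ and $[y']=\delta(a')$. By (C1),
\[\langle w\cup y\cup y',\beta\rangle_{k'}=\pm\inv e_{k'}(a,a').\]
If $k'\supset M$, then $A^\vee(k')=\Pic^0(X_{k'})$ and we may take $y=c_1(a)$ and $y'=c_1(a')$. In that case $w\cup y\cup y'\in\CC_{k'}$, so $e_{k'}=0$. Lemma \ref{lem:symbol} gives $e_k=0$, which proves the first part.

For the second part, let $k'/k$ be finite and let $D\in\Pic(X_{k'})$ be admissible of type $Q$. Define
\[\phi_{k',D}:\ V_{k'}\to\Q_p/\Z_p,\qquad y\mapsto\langle w\cup\mu_D(y),\beta\rangle_{k'}.\]
If $y\in H^2(k',\Z_p(1))$, then $\mu_D(y)=0$ by (C1). If $y\in V_{k'}^0$, then $w\cup\mu_D(y)$ is a product of Chern classes. So $\phi_{k',D}$ factors through $W_{k'}$.

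If $D$ has type $0$, then $c_1(D)\in V_{k'}$, and $\phi_{k',D}=0$ by the first part over $k'$. Hence $\phi_{k',D}$ depends only on the type of $D$. By Lemma \ref{lem:L}, there is an admissible class of type $P_{k'}$. Writing $\phi_{k'}$ for the corresponding map, we have in general
\begin{equation}
\phi_{k',D}=\frac{Q}{P_{k'}}\,\phi_{k'}.
\label{eq:type}
\end{equation}
We have to prove that $\phi_k=0$. We claim that, for a finite extension $k''/k'$, the vanishing of $\phi_{k''}$ implies that of $\phi_{k'}$ in each of the following two cases.

\begin{itemize}
\item Suppose that $P_{k''}=P_{k'}$. Take $D\in\Pic(X_{k'})$ of type $P_{k'}$. For $y\in V_{k''}$, the projection formula gives $\cor\mu_{\res D}(y)=\mu_D(\cor y)$. So $\phi_{k''}=\phi_{k'}\circ\cor$, and the claim follows from Lemma \ref{lem:W}.

\item Suppose that $[k'':k']=p$ and $P_{k''}=P_{k'}/p$. Take $D\in\Pic(X_{k''})$ of type $P_{k''}$. Its norm $ND\in\Pic(X_{k'})$ has type $P_{k'}$. For $y\in V_{k'}$,
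\[\cor\bigl(c_1(D)\cup\res y\bigr)=c_1(ND)\cup y,\qquad\cor\bigl(P_{k''}\gamma_{k''}(\res y)\bigr)=P_{k'}\gamma_{k'}(y).\]
Therefore $\cor\mu_D(\res y)=\mu_{ND}(y)$. So $\phi_{k'}=\phi_{k''}\circ\res$, and the claim follows.
\end{itemize}

Let $k_0$ be the fixed field of a Sylow $p$-subgroup of $\Gal(M/k)$, and choose a tower
\[k\subset k_0\subset k_1\subset\cdots\subset k_r=M,\qquad[k_{i+1}:k_i]=p.\]
The period does not change in $k_0/k$. In each later step it either stays the same or is divided by $p$. So every step falls under one of the two cases. Since $W_M=0$, we have $\phi_M=0$, and descending the tower gives $\phi_k=0$. By \eqref{eq:type}, the second part follows.
\end{proof}

\subsection{The global class and proof of Theorem \ref{th:main}}
\label{sec:global}

Assume (H1)--(H3) and fix a $P$-covering $\pi:X\to A$.

\begin{lemma}
There are classes $\lambda\in H^2(X,\Z_p(1))$ and $\gamma\in H^2(K,\Z_p(1))$ such that
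\begin{equation}
P\lambda=c_1(\pi^*\Theta)+\gamma.
\label{eq:lambda}
\end{equation}
Moreover, $\overline\lambda=P\theta$.
\label{lem:lambda}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:L}, the class $\pi^*\Theta$ has a Galois invariant $P^{\text{th}}$ root in $\Pic(\Xb)$. By (C2), its class in $H^2(X,\mu_P)$ comes from $H^2(K,\mu_P)$. Since $H^3(K,\Z_p(1))=0$, the map $H^2(K,\Z_p(1))\to H^2(K,\mu_P)$ is surjective. So there is a $\gamma$ such that $c_1(\pi^*\Theta)+\gamma$ vanishes in $H^2(X,\mu_P)$, which gives \eqref{eq:lambda}. Finally, $P\overline\lambda=P^2\theta$ and $\HH^2$ is torsion free.
\end{proof}

The following definition is only possible because $g\geq 2$.

\begin{definition}
With $\lambda$ and $\gamma$ as in Lemma \ref{lem:lambda}, put
\[z:=\lambda^g-gP^{g-2}\,\iota\bigl(\gamma\cup\theta^{g-1}\bigr)\in H^{2g}(X,\Z_p(g)).\]
\end{definition}

\begin{proof}[Proof of Theorem \ref{th:main}]
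The class $z$ has degree $(\Theta^g)P^g$. By Proposition \ref{prop:criterion}, it suffices to show that its localisation lies in $\CC_k$ for every non-archimedean completion $k$ of $K$. We use the same letters for the localised classes.

Since $P_k\mid P$, Lemma \ref{lem:L} gives an admissible $D\in\Pic(X_k)$ of type $P$. Put $d=c_1(D)$ and $x=\lambda-d$. Then $x\in\Fil^1$ and
\begin{equation}
Px=c_1(N)+\gamma,\qquad\text{where } N=\pi^*\Theta-PD\in\Pic^0(X_k).
\label{eq:x}
\end{equation}
The cokernel of $\delta:A^\vee(k)\to H^1(k,T)$ is the Tate module of $H^1(k,A^\vee)$, which is torsion free. Since $P[x]=\delta(N)$, it follows that $x\in V_k$. Applying $\gamma_k$ to \eqref{eq:x} gives $P\gamma_k(x)=\gamma$. By (C1),
\[d^{g-2}\cup\mu_D(x)=d^{g-1}\cup x-P^{g-2}\,\iota\bigl(\gamma\cup\theta^{g-1}\bigr).\]
Now expand $\lambda^g=(d+x)^g$, using that $x^3\in\Fil^3=0$. We obtain
\[z=d^g+g\,d^{g-2}\cup\mu_D(x)+\binom g2\,d^{g-2}\cup x\cup x.\]
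The first term is a product of Chern classes. The other two lie in $\CC_k$ by Proposition \ref{prop:local}.
\end{proof}

\subsection{Multiplication maps and proof of Theorem \ref{th:free}}
\label{sec:mult}

We use the classical device, due to D.~Lieberman, of separating the cohomology groups of an abelian variety by the eigenvalues of multiplication by an integer.

\begin{proof}[Proof of Theorem \ref{th:free}]
Fix a prime $p\mid P$, which is odd, and a $P$-covering $\pi$. The map
\[f:\ X\to X,\qquad x\mapsto x+\pi(x)\]
is finite \'etale. Over $\overline K$ it becomes multiplication by $m=P+1$, so $f_*$ acts on $\HH^{2g-i}$ as $m^i$. It commutes with the differentials of the spectral sequence.

The only possible obstruction to lifting $1\in\HH^{2g}(g)$ to $H^{2g}(X,\Z_p(g))$ is the class $d_2(1)\in H^2(K,\HH^{2g-1}(g))$. Applying $f_*$ gives $d_2(1)=m\,d_2(1)$, so this class is killed by $P$. Hence there is a class $z_0\in H^{2g}(X,\Z_p(g))$ of degree $J$.

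Over $K$ and over each non-archimedean completion, the operator
\[\Phi=(f_*-m)(f_*-m^2)\]
kills $\Fil^1H^{2g}$, which is the group of classes of degree $0$. For each finite place $v$, choose a zero-cycle of degree $J$ on $X_v$ and let $y_v$ be its class. Then the localisation of $\Phi(z_0)$ equals $\Phi(y_v)$, which lies in $\CC_{K_v}$. By Proposition \ref{prop:criterion}, the degree
\[(1-m)(1-m^2)J=P^2(P+2)J\]
of $\Phi(z_0)$ is unobstructed. Since $P+2$ is prime to $p$, the theorem follows.
\end{proof}

\section{Torsors of prescribed index}
\label{sec:constr}

\subsection{Main results}

Let $g\geq 2$ and let $P>1$ be prime to $6$. Choose a number field $F$ of degree $g$ in which every prime dividing $P$ is inert. For instance, $F$ can be defined by a monic polynomial which is irreducible modulo each of these primes. Choose an elliptic curve $E/F$ satisfying the following hypotheses.
\begin{itemize}
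\item (E1) At each prime $v\mid P$, the curve $E$ has split multiplicative reduction and its Tate parameter $q_v$ is a uniformiser.
\item (E2) The image of $G_F$ in $\operatorname{Aut}(E[P])$ contains $\SL_2(\Z/P)$.
\end{itemize}
Hypothesis (E1) is a non-empty open condition on the Weierstrass coefficients at finitely many places, and (E2) holds for the generic Weierstrass equation. So such curves exist, by Hilbert's irreducibility theorem with weak approximation \cite{Ek}.

\begin{theorem}
Let $F$ and $E$ be as above.
\begin{enumerate}
\item If $P\mid I\mid P^g$, there are infinitely many torsors $X$ under $E^g$ over $F$ with $P(X)=P$ and $I(X)=\IBM(X)=I$.
\item There are infinitely many torsors $X$ under $\Res_{F/\Q}E$ over $\Q$ with $P(X)=P$ and $I(X)=\IBM(X)=P^g$.
\end{enumerate}
\label{th:constr}
\end{theorem}

Both abelian varieties are principally polarised of dimension $g$. We will construct the primary components of $X$ one at a time. So fix a prime $p\mid P$, and let $v$ be the prime of $F$ above it.

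\subsection{Local classes}

The local construction uses Tate's uniformisation, as in \cite{Ge}. The sequence
\[0\to q_v^{\Z}\to\overline F_v^\times\to E(\overline F_v)\to0\]
and Hilbert's Theorem 90 give an injection
\[H^1(F_v,E)\hookrightarrow H^2(F_v,\Z)=\Hom(G_{F_v},\Q/\Z).\]
There is such an injection over every finite extension of $F_v$, compatibly with restriction. In terms of local class field theory, the image consists of the characters of finite order of $F_v^\times$ which are trivial on $q_v$.

Since $p$ is odd and $F_v/\Q_p$ is unramified, the logarithm identifies the group $U$ of principal units with $p\OO_v$. This is a free module of rank one over $\Z_p[\Gal(F_v/\Q_p)]$. Hence there is an isomorphism
\[(\psi_1,\dots,\psi_g):\ U\xrightarrow{\ \sim\ }\Z_p^g\]
whose coordinates are permuted transitively by $\Gal(F_v/\Q_p)$.

\begin{definition}
For a power $n$ of $p$, let $\chi_{i,n}\in H^1(F_v,E)$ be the character of $F_v^\times$ which equals $\psi_i/n\in\Q_p/\Z_p$ on $U$ and is trivial on $q_v$ and on the roots of unity. It has order $n$.
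\end{definition}

\begin{lemma}
Let $M/F_v$ be a finite extension and let $n_1,\dots,n_g$ be powers of $p$. If the characters $\chi_{i,n_i}$ are all unramified over $M$, then $n_1\cdots n_g$ divides the ramification index of $M/F_v$.
\label{lem:ram}
\end{lemma}

\begin{proof}
Together, the characters map the inertia group of $F_v$ onto a group of order $n_1\cdots n_g$. The inertia group of $M$ lies in the kernel.
\end{proof}

\subsection{Selmer structures and proof of Theorem \ref{th:constr}}

Let $n>1$ be a power of $p$ dividing $P$. Let $\FF$ be the Selmer structure on $E[n]$ given by the local Kummer images, which is self-dual for the Weil pairing. A prime written as a superscript means that the condition there is dropped, and as a subscript that it is replaced by $0$.

The elements $\xi\in H^1(F,E[n])$ classify pairs $(C,L)$, where $C$ is a torsor under $E$ and $L\in\Pic(\overline C)^{G_F}$ has degree $n$. Following \cite{ON}, we put $\ob(\xi)=\ob(L)$. The same applies over the completions of $F$.

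To control $\ob(\xi)$ by reciprocity, as in \cite{Sh}, we want to globalise a local class using a single auxiliary prime. We choose that prime so that its localisation on the dual Selmer group matches the one at $v$, and then apply global duality to the structure relaxed at both primes. This device is used by A.~Angurel in \cite[\textsection 3.6]{An}, and rests on the Chebotarev argument of \cite[Proposition 3.6.2]{MRu}.

\begin{proposition}
Let $\chi\in H^1(F_v,E)$ have order $n$. There are infinitely many torsors $C$ under $E$, of period and index $n$, whose class at $v$ is $\chi$.
\label{prop:glob}
\end{proposition}

\begin{proof}
Period and index agree for genus one curves over $F_v$ by \cite{Li}. So $\chi$ lifts to a class $\xi_v\in H^1(F_v,E[n])$ with $\ob(\xi_v)=0$. Let $S$ be the finite group $H^1_{\FF^v}(F,E[n])$. The local Tate pairing with $\xi_v$ defines a map $\psi:S\to\Z/n$.

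Put $F'=F(E[n])$. By (E2), the group $\Gal(F'/F)$ contains $-1$, so $H^1(F'/F,E[n])=0$. Thus $S$ injects into $\Hom(G_{F'},E[n])$. We claim that the evaluation map
\[G_{F'}\to\Hom(S,E[n])=\Hom(S,\Z/n)\otimes E[n]\]
is surjective. Its image is Galois stable, and $\SL_2(\Z/n)$ spans the full matrix algebra. So the image is $S'\otimes E[n]$ for some subgroup $S'\subset\Hom(S,\Z/n)$. No non-zero element of $S$ is killed by all of $S'$, which proves the claim.

Fix a point $t\in E[n]$ of order $n$, and choose $\sigma\in G_{F'}$ such that $c(\sigma)=\psi(c)t$ for all $c\in S$. Let $F''/F'$ be the finite extension cut out by $S$. By the Chebotarev density theorem, there are infinitely many primes $w\nmid p$ of good reduction whose Frobenius in $\Gal(F''/F)$ is $\sigma$, for a suitable choice of prime above $w$. Evaluation at Frobenius identifies the unramified subgroup $H^1_{\mathrm f}(F_w,E[n])$ with $E[n]$, and
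\[\loc_w(c)=\psi(c)t\qquad\text{for all }c\in S.\]
The singular quotient $H^1_{\mathrm s}(F_w,E[n])$ is dual to the unramified subgroup. Choose in it an element $\xi_w$ whose pairing with $t$ is $-1$.

By Poitou--Tate duality \cite[Theorem 2.3.4]{MRu}, applied to $\FF_v\subset\FF^{vw}$, the sequence
\[H^1_{\FF^{vw}}(F,E[n])\longrightarrow H^1(F_v,E[n])\oplus H^1_{\mathrm s}(F_w,E[n])\longrightarrow\Hom(S,\Z/n)\]
is exact. The pair $(\xi_v,\xi_w)$ maps to $\psi-\psi=0$, so it comes from a global class $\xi$. Let $(C,L)$ be the corresponding pair.

The curve $C$ has a local point at every place other than $v$ and $w$, so $\ob(\xi)$ vanishes at those places. It vanishes at $v$ by the choice of $\xi_v$. By reciprocity it vanishes at $w$ as well, and hence $\ob(\xi)=0$. Thus $C$ has a divisor of degree $n$. Since its class at $v$ has order $n$, its period and index are both $n$. Finally, $\xi_w\neq0$, so $C(F_w)=\emptyset$ and different primes $w$ give different torsors.
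\end{proof}

\begin{proof}[Proof of Theorem \ref{th:constr}]
By Remark \ref{rem:primary}, it suffices to construct, for each $p\mid P$, infinitely many torsors whose period and index are the required powers of $p$, and whose local index at the prime above $p$ equals their index. The equality $\IBM(X)=I(X)$ then follows, because all local indices divide $\IBM(X)$. Let $n$ be the $p$-part of $P$.

For the first part, write the $p$-part of $I$ as $n_1\cdots n_g$, with $n_1=n$ and $n_i\mid n$. By Proposition \ref{prop:glob}, there are curves $C_i$ of period and index $n_i$ whose class at $v$ is $\chi_{i,n_i}$. Here we take $C_i=E$ if $n_i=1$. The product $C_1\times\cdots\times C_g$ has period $n$ and a zero-cycle of degree $n_1\cdots n_g$. By Lemma \ref{lem:ram}, its index over $F_v$ is divisible by this number.

For the second part, let $C$ have period and index $n$ and class $\chi_{1,n}$ at $v$, and put $X=\Res_{F/\Q}C$. By Shapiro's lemma, $X$ has period $n$. By the Riemann--Roch and Bertini theorems, $C$ has a reduced effective divisor $Z$ of degree $n$. Then $\Res_{F/\Q}Z$ is a zero-cycle of degree $n^g$ on $X$.

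Conversely, suppose that $X$ has a point over a finite extension $M/\Q_p$, and let $M'=MF_v$. Then $C$ has an $M'$-point for each of the $g$ embeddings $F_v\to M'$. So all the conjugates of $\chi_{1,n}$ are trivial on $G_{M'}$. On inertia, these conjugates are the characters $\chi_{i,n}$. Since $M'/M$ and $F_v/\Q_p$ are unramified, Lemma \ref{lem:ram} shows that $n^g$ divides $[M:\Q_p]$. Hence $X$ has index $n^g$, both over $\Q_p$ and over $\Q$.
\end{proof}

Corollary \ref{cor:intro} now follows from Corollary \ref{cor:main} and Theorem \ref{th:constr}, since Conjecture \ref{conj:E} gives $\IBM(X)=I(X)$.

\subsection{Examples}

\begin{example}
Theorem \ref{th:main_intro} is false for $g=1$. Let $E/\Q$ have finite Tate--Shafarevich group. Conjecture \ref{conj:E} is then known for the torsors under $E$ (see \cite{Sa1}, \cite{CT} and \cite{Wi}). By \cite{CS}, for every $P$ there is a torsor of period $P$ and index $P^2$, so its Brauer--Manin index is $P^2$.
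\end{example}

\begin{example}
Let $p\geq7$ and let $C_1$ and $C_2$ be genus one curves of period $p$ and index $p^2$ over a number field. The known bounds say that the index of $C_1\times C_2$ is $p^2$ or $p^3$. By Corollary \ref{cor:main}, its Brauer--Manin index divides $p^2$. So Conjecture \ref{conj:E} predicts that the two curves always have a common splitting field whose degree is exactly divisible by $p^2$, although each curve already requires this power of $p$.
\end{example}

\begin{example}
Take $g=2$, $P=7^a$ and $F=\Q(i)$. Theorem \ref{th:constr} gives a principally polarised abelian surface over $\Q$ with infinitely many torsors of period $7^a$ and index $7^{2a}$. By Corollary \ref{cor:main}, no torsor of period $7^a$ under a principally polarised abelian surface over any number field has a larger Brauer--Manin index.
\end{example}

\begin{example}
Let $X$ represent an element of odd order $P$ in the Tate--Shafarevich group of any abelian variety over a number field. All its local indices are $1$, so Theorem \ref{th:free} gives $\IBM(X)\mid P^3$, whatever the dimension.
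\end{example}

\end{document}
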